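\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Val}{\operatorname{Val}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title[The $l$-adic norm residue map]{The $l$-adic norm residue map on singular varieties and on threefolds}
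\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $k$ be a finite field and $l$ a prime invertible in $k$. We show that $H^n_\cont(X,\Z_l(n))$ is locally spanned by symbols on every $k$-variety of dimension $\le n$, whatever its singularities. We also show that it is globally spanned by motivic cohomology, for all $n$, on smooth surfaces and smooth uniruled threefolds. A theorem of Kahn asserts local generation for smooth varieties, and global generation for $n\le 2$; we point out a gap in its proof and do not use it. Finally, the rational norm residue map is bijective in degree $n$ if and only if it is onto in degree $n+1$ on the global sections of smooth affine rational varieties.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite field, $l$ a prime invertible in $k$, and $X$ a $k$-scheme of finite type. Cup-products of Kummer classes define a morphism of Zariski sheaves on $X$
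\begin{equation}\label{sheaf}
\sK_n^M\otimes\Z_l\to \sH^n(\Z_l(n)),
\end{equation}
whose target is the sheaf associated to continuous \'etale cohomology \cite{jannsen}. If $X$ is smooth, it has two global companions:
\begin{gather}
H^n(X,\Z(n))\otimes\Z_l\to H^n_\cont(X,\Z_l(n)),\label{mot}\\
\rho_n: H^0(X,\sK_n^M)\otimes\Q_l\to H^n_\cont(X,\Q_l(n)).\label{rho}
\end{gather}
Rationally, the first factors through the second. The surjectivity of \eqref{mot}$\otimes\Q$ is Beilinson's Tate conjecture (see \cite{AS}), and the Tate and Beilinson conjectures on algebraic cycles predict that $\rho_n$ is bijective \cite[Conj. 8.12]{K98}.

The main theorem of \cite{K} asserts that \eqref{sheaf} is an epimorphism for $X$ smooth, and that $\rho_n$ is onto for $n\le 2$. This article is about its two restrictions: smoothness, and $n\le 2$.

I cannot take that theorem as a starting point. Its proof rests on \cite[Prop. 4.8]{K},\footnote{Numbering and comments refer to the arXiv version dated October 9, 2024.} which overlooks the higher differentials of a spectral sequence and is false in the generality in which it is stated (Remark \ref{gap}). Already for $n=2$, the theorem is equivalent to a case of Parshin's conjecture, namely $H^3(Y,\Q(2))=0$ for all smooth projective $Y$ (Proposition \ref{K1}). The following results are independent of it.

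\begin{thm}\label{tA}
Let $X$ be any $k$-scheme of finite type. Then \eqref{sheaf} is an epimorphism for all $n\ge\dim X$.
\end{thm}

Since units lift, it follows that for arbitrary $X$ and $n$, a class in $H^n_\cont(X,\Z_l(n))$ agrees locally with a combination of symbols along any prescribed closed subscheme of dimension $\le n$.

\begin{thm}\label{tB}
Let $X$ be a smooth quasi-projective $k$-variety. Suppose that $\dim X\le 2$, or that $X$ is a threefold which is uniruled or is dominated by a product of three curves. Then \eqref{mot} and \eqref{rho} are onto for all $n\ge 0$.
\end{thm}

This applies for instance to every open subset of $\A^3$ or of an abelian threefold. The third result shows what it takes to remove the condition $n\le 2$ in general. It also relates this condition to the question of bijectivity raised in \cite[\S 1]{K}.

\begin{thm}\label{tC}
For each $n\ge 0$, the following are equivalent:
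\begin{itemize}
\item[(i)] $\rho_n$ is bijective for all smooth $k$-varieties;
\item[(ii)] $\rho_{n+1}$ is onto for all smooth affine rational $k$-varieties.
\end{itemize}
\end{thm}

Thus the bound $n\le2$ reflects the fact that $\rho_n$ is only known to be bijective for $n\le 1$. The statement one would really like is (i) for all $n$. I do not prove it, and I do not recover the theorem of \cite{K} for general smooth $X$ in the range $2\le n<\dim X$. The preprint \cite{sun} announces the Tate and Beilinson conjectures, which would give both. I have not been able to verify it (the last assertion of its Proposition 3.12 seems to be obtained only after $l$-completion), and it is not used here.

The proof of Theorem \ref{tA} goes as follows. In top degree, a class is determined by its iterated residues; this is the $l$-adic computation of \cite[\S2]{K}, which is not affected by the gap. These residues form a sum of local contributions, each coming from $n$ hyperplanes through a point. A symbol contributes the sum over \emph{all} the points of a linear section, and the problem is to separate these points. Over a large finite field, a positive proportion of the linear sections consist of rational points. This gives many more equations than unknowns, and an averaging argument in the spirit of Garland \cite{garland} shows that there are enough of them (Theorem \ref{key}). The argument does not need smoothness, so we run it on a singular model, where hyperplanes can avoid the point of interest. Only the passage to integral coefficients uses the norm residue isomorphism theorem, as in \cite{K}; we combine it with Hoobler's trick \cite{hoobler}.

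\section{Residues}\label{s2}

Write $H^i(X,n)=H^i_\cont(X,\Q_l(n))$. We extend all cohomology groups to function fields, semi-local rings and $\bar k$-varieties by taking colimits over models of finite type over $k$. We shall use the following consequences of the Weil conjectures, purity and de Jong's theorem \cite[(1.1), Cor. 2.2, Prop. 5.1]{K}.

If $X$ is smooth, then $H^i(X,n)=0$ when $i<n$ or $\dim X<n$. If $X$ is also projective, $H^i(X,n)=0$ for $i\neq 2n,2n+1$. The presheaves $\sH_n=H^n(-,n)$ on smooth varieties form a homotopic module, and so do the $\sK_n=\sK_n^M\otimes\Q_l$. The maps $\rho_n$ form a morphism between them, which is an isomorphism for $n\le1$. In particular both sides have transfers, residues and Gersten resolutions, compatible with $\rho$ \cite{deglise,rost}. Finally, let $Y$ be smooth projective, $D=\bigcup D_i$ a divisor with strict normal crossings, and $D_J=\bigcap_{i\in J}D_i$. Then iterated residues and Gysin maps give an exact sequence
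\begin{equation}\label{ex}
0\to H^n(Y-D,n)\to\bigoplus_{|J|=n}H^0(D_J,0)\to\bigoplus_{|J|=n-1}H^2(D_J,1).
\end{equation}
The components of the $D_J$ will be called \emph{strata}.

\begin{lemma}\label{gen}
Let $X$ be affine of dimension $\le n$. A class in $H^n(X,n)$ which vanishes at the generic points of the $n$-dimensional components is $0$.
\end{lemma}

\begin{proof}
By \cite[Th. 4.1]{dJ}, there is a proper hypercovering $X_\bullet\to X$ by smooth varieties, where $X_0$ is a sum of alterations of the components. Since $H^i(X_p,n)=0$ for $i<n$, cohomological descent embeds $H^n(X,n)$ into $\sH_n(X_0)$. The latter group embeds into the sum of its generic stalks, and only the components of dimension $n$ contribute.
\end{proof}

Let $F/\bar k$ be a function field in $n\ge1$ variables. Let $\Val(F)$ be the set of surjective valuations $v:F^*\to\Z^n$, for the lexicographic order. Such a $v$ is a composite of $n$ divisorial valuations and has residue field $\bar k$. It defines an iterated residue $\partial_v:H^n(F,n)\to\Q_l$, whose sign we choose so that
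\[\partial_v\{f_1,\dots,f_n\}=\det(v(f_1),\dots,v(f_n)).\]

\begin{lemma}\label{res}
a) A class in $H^n(F,n)$ killed by all the $\partial_v$ is $0$.\\
b) Let $(Y,D)$ be as in \eqref{ex}, with $\bar k(Y)=F$, and let $\omega\in H^n(Y-D,n)$. There are numbers $r(y;i_1,\dots,i_n)\in\Q_l$, defined for $y\in D_{i_1}\cap\dots\cap D_{i_n}$ and alternating in the indices, such that
\[\partial_v\omega=r(y;i_1,\dots,i_n)\det(v(t_{i_1}),\dots,v(t_{i_n}))\]
if $v$ is centred at $y$. Here $t_i$ is a local equation of $D_i$. If $v$ is not centred at a $0$-dimensional stratum, then $\partial_v\omega=0$. For each component $C$ of a curve $D_{i_2}\cap\dots\cap D_{i_n}$, we have
\begin{equation}\label{cyc}
\sum_{i\notin\{i_2,\dots,i_n\}}\ \sum_{y\in C\cap D_i}r(y;i,i_2,\dots,i_n)=0.
\end{equation}
\end{lemma}

\begin{proof}
a) Restriction to a finite extension is injective, and multiplies residues by ramification indices. By de Jong's theorem we are therefore reduced to the injectivity in \eqref{ex}.

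b) We may assume that $\omega$ is integral. Let $y$ be the centre of $v$. Modulo $l^\nu$, the residue factors through the henselisation of $F$ at $v$, hence through the cohomology of $\Spec\sO_{Y,y}^h-D$. By purity, this is the exterior algebra on the classes of those $t_i$ which vanish at $y$. This gives the first two claims. Equation \eqref{cyc} is obtained by taking degrees in \eqref{ex}.
\end{proof}

\section{Hyperplane sections over a large finite field}\label{s3}

In this section, $X$ is a reduced projective $\bar k$-scheme of pure dimension $n\ge1$, and $S$ is a finite set of closed points. We fix a very ample line bundle $L$ such that $V=H^0(X,L)$ surjects onto $H^0(Z,L)$ for every subscheme $Z$ of length $\le 6$. Let $m=\deg_L X$. For a tuple $s$ of elements of $V$, write $X(s)$ for its zero scheme and $s_{\hat\imath}$ for the tuple obtained by omitting $s_i$. We also fix finitely many sections $a_1,\dots,a_b\in V$, which we call \emph{special}.

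\begin{defn}
A tuple of length $\le n$ is \emph{admissible} if none of its entries vanishes at a point of $S$, and every subtuple $s$, say of length $r$, satisfies the following conditions.
\begin{itemize}
\item $X(s)$ is of pure dimension $n-r$ and generically smooth.
\item If $r<n$ and $a_J$ is the tuple of special entries of $s$, then each irreducible component of $X(a_J)$ meets $X(s)$ in an irreducible set.
\end{itemize}
\end{defn}

We assume that $a_J$ is admissible whenever $|J|\le n$. If $s$ is an admissible $n$-tuple, then $X(s)$ consists of $m$ points, and $s$ is a regular system of parameters at each of them.

Let $\F_q$ be a finite field over which all these data are defined, including the points of $S$ and the irreducible components of the $X(a_J)$. Unless we argue geometrically, points and sections will now be $\F_q$-rational. The constants implied in $O(\ )$ depend only on $(X,L,S,a_1,\dots,a_b)$. An $n$-tuple $s$, admissible or not, is \emph{split} if $X(s)$ is finite and reduced and all its points are rational.

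Let $C_n$ be the $\Q$-vector space generated by pairs $(y;s)$, where $s$ is an admissible $n$-tuple and $y\in X(s)(\F_q)$. Let $C_{n-1}$ be generated by pairs $(C;s')$, where $s'$ is an admissible $(n-1)$-tuple and $C$ is an irreducible component of the curve $X(s')$. In both cases, the only relations are that the generators are alternating in the tuple. Put
\[d(y;s)=\sum_{i=1}^n(-1)^{i-1}(C_i;s_{\hat\imath}),\]
where $C_i$ is the unique component of $X(s_{\hat\imath})$ through $y$. Consider the following elements of $C_n$:
\begin{itemize}
\item $G(s)=\sum_{y\in X(s)}(y;s)$, for $s$ admissible and split;
\item $R(y;s)=\sum_{i=0}^n(-1)^i(y;s_{\hat\imath})$, for $s=(s_0,\dots,s_n)$ vanishing at $y$ and such that all the $s_{\hat\imath}$ are admissible.
\end{itemize}
We have
\begin{equation}\label{dG}
dR(y;s)=0,\qquad dG(s)=\sum_i(-1)^{i-1}\sum_{C\subset X(s_{\hat\imath})}\deg(C)\,(C;s_{\hat\imath}).
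\end{equation}

\begin{thm}\label{key}
If $q$ is large enough, $\Ker d$ is contained in the span of the $G(s)$ and the $R(y;s)$.
\end{thm}

We need two lemmas. For a finite set of points $T$, let $V_T\subset V$ be the space of sections vanishing on $T$. Let $N=q^{\dim V-1}$ be the common cardinality of the $V_y$.

\begin{lemma}\label{bertini}
Let $(y;s)$ be a generator of $C_n$. For all $t\in V_y$ outside a proportion $O(1/q)$, the section $t$ is not special and all the $(t,s_{\hat\imath})$ are admissible.
\end{lemma}

\begin{proof}
The conditions are constructible in $(y,s,t)$. So it suffices to check them for a general geometric point $t$ of $V_y$: the bad $t$ then lie in a hypersurface of bounded degree. The system $V_y$ defines an immersion of $X-\{y\}$ and generates the maximal ideal at $y$. Moreover $y\notin S$, and the zero schemes of the subtuples of $s$ are smooth at $y$. Hence a general $t$ misses $S$, cuts the singular loci of these schemes properly, and cuts their smooth loci of positive dimension transversally. By Bertini's theorem \cite[Th. 6.3]{jou}, it cuts their components of dimension $\ge2$ irreducibly.
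\end{proof}

\begin{lemma}\label{curve}
There is $c>0$ such that the following holds for $q$ large. Let $s'$ be an admissible $(n-1)$-tuple, and let $u$ be a real function on the smooth rational points of $\Gamma=X(s')$. Suppose that the sums $u_C=\sum_{y\in C}u(y)$ over the components $C$ of $\Gamma$ are all $\ge0$ or all $\le 0$. Then
\[\sum_{t:\,(t,s')\ \mathrm{split}}\Bigl(\sum_{y\in X(t,s')}u(y)\Bigr)^2\ge cN\sum_yu(y)^2.\]
\end{lemma}

\begin{proof}
Let $T$ consist of one or two smooth rational points of $\Gamma$. Over the open subset of $V_T$ where $X(t,s')$ is finite and reduced, the points of $X(t,s')-T$ form a finite \'etale covering. I claim that its geometric monodromy group is
\[\Pi_T=\prod_C\mathfrak S_{\deg C-|T\cap C|}.\]

It is doubly transitive on the points lying on a given $C$. Indeed, the triples $(t,y_1,y_2)$, where $y_1\ne y_2$ are zeros of $t$ on $C-T$, form a vector bundle over an irreducible variety.

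Now fix a smooth point $y_1$ of $\Gamma$ on $C-T$. As $V$ separates subschemes of length $6$, there is a geometric point $t_0\in V_T$ with a double zero at $y_1$, whose other zeros on $\Gamma$ are simple and lie at smooth points. The universal zero scheme is smooth at $(t_0,y_1)$, being a vector bundle over $C$ near that point. Over the strict henselisation of $V_T$ at $t_0$, it is therefore a disjoint union of sections and of one irreducible piece of degree $2$. So the monodromy group contains a transposition of two points of $C$ fixing all the other points. The claim follows.

By admissibility, the components $C$ are defined over $\F_q$. Hence the Galois closure of the covering is a geometrically irreducible $\Pi_T$-torsor defined over $\F_q$. These torsors vary in a bounded family. By the Lang--Weil estimate \cite{LW}, the number of $t\in V_T$ such that $(t,s')$ is split equals
\[Nq^{1-|T|}\bigl(|\Pi_T|^{-1}+O(q^{-1/2})\bigr).\]
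Here $|\Pi_T|\le m!$. For $T=\{y,y'\}$, the number $|\Pi_T|^{-1}=\kappa_{CC'}$ only depends on the components $C\ni y$ and $C'\ni y'$. Expand the square, and use $(\sum|u|)^2=O(q)\sum u^2$. We find that the left hand side of the inequality is at least
\[N\Bigl(\bigl(1/m!-O(q^{-1/2})\bigr)\sum_yu(y)^2+q^{-1}\sum_{C,C'}\kappa_{CC'}u_Cu_{C'}\Bigr).\]
The last sum is $\ge0$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\phi:C_n\to\R$ be a linear form which kills the $G(s)$ and the $R(y;s)$. We must show that it factors through $d$. Call a linear form $\mu$ on $C_{n-1}$ \emph{balanced} if $\sum_C\deg(C)\mu(C;s')=0$ for all $s'$. By \eqref{dG}, we are free to replace $\phi$ by $\phi-\mu d$ for any balanced $\mu$.

We argue by induction on the number of special entries. Suppose that $\phi$ vanishes on the tuples with fewer than $j$ special entries. If $j=n$, then $\phi=0$ by Lemma \ref{bertini} and the relations $R$. Assume $j<n$, put $r=n-j$, and fix $J$ with $|J|=j$. For $y\in X(a_J)(\F_q)$ and $s\in V_y^r$, put
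\[f(y;s)=\phi(y;s,a_J)\]
if $(s,a_J)$ is admissible and $s$ has no special entry, and $f(y;s)=0$ otherwise. For functions of a point $y$ and a tuple of any length in $V_y$, we use the Euclidean norm
\[\|f\|^2=\sum_y\E_s f(y;s)^2,\]
where $\E$ denotes the average. Put
\[\psi(y;s')=\E_{t\in V_y}f(y;t,s')\qquad(s'\in V_y^{r-1}).\]
Then $\|\psi\|\le\|f\|$. Since $f$ is alternating, $\psi$ has average $0$ in each entry of $s'$. It vanishes unless $(s',a_J)$ is admissible and $y$ is a smooth point of $X(s',a_J)$.

\emph{Step 1: normalisation.} Consider the balanced $\mu$ supported on tuples whose special entries are exactly $a_J$. Among the tuples with at most $j$ special entries, $\mu d$ is supported on those whose special entries are exactly $a_J$. Subtracting a suitable $\mu d$, we may assume that $\|f\|$ is minimal. This means that
\[\sum_{s'}\sum_C\mu(C;s',a_J)\sum_{y\in C}\psi(y;s')=0\]
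for all such $\mu$. So, for each $s'$, the vector $(\sum_{y\in C}\psi(y;s'))_C$ is proportional to $(\deg C)_C$, and Lemma \ref{curve} applies to $u=\psi(-;s')$. We shall show that $f=0$, which will complete the induction.

\emph{Step 2: the relations $R$.} For $s=(s_0,\dots,s_r)\in V_y^{r+1}$, let $\Delta(y;s)=\sum_i(-1)^if(y;s_{\hat\imath})$. Call $s$ good if it has no special entry and all the $n$-subtuples of $(s,a_J)$ are admissible. In this case $\Delta(y;s)=0$, by $R(y;s,a_J)$ and the induction hypothesis. If $f(y;s_{\hat\imath})\neq0$, then Lemma \ref{bertini} shows that $s$ is good for all $s_i$ outside a proportion $O(1/q)$. Hence $\|\Delta\|^2=O(1/q)\|f\|^2$.

For $s=(s_1,\dots,s_r)$, put $\psi_i(y;s)=\psi(y;s_{\hat\imath})$. Averaging $\Delta$ over $s_0$, we get
\begin{equation}\label{approx}
\Bigl\|f-\sum_{i=1}^r(-1)^{i-1}\psi_i\Bigr\|=O(q^{-1/2})\|f\|.
\end{equation}
In particular, $\|f\|\le 2r\|\psi\|$ for $q$ large.

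\emph{Step 3: averaging in a fixed linear section.} Let $P$ be the operator of averaging over the substitutions $s_1\mapsto s_1+c_2s_2+\dots+c_rs_r$, with $c_i\in\F_q$. It is an orthogonal projection, and $P\psi_1=\psi_1$. Let $i\ge2$. For $c\ne c'$, the sections $s_1+cs_i$ and $s_1+c's_i$ are independent and uniformly distributed in $V_y$. Now $\psi_i$ does not depend on $s_i$ and has average $0$ in $s_1$. So its average over $c_i$ alone has squared norm $q^{-1}\|\psi\|^2$, and a fortiori $\|P\psi_i\|^2\le q^{-1}\|\psi\|^2$. By \eqref{approx}, the function $g=\psi_1-Pf$ satisfies
\[\|g\|=O(q^{-1/2})\|f\|.\]

\emph{Step 4: the relations $G$.} Suppose that $(s,a_J)$ is split. Then $\sum_{y\in X(s,a_J)}f(y;s)=0$, either by $G(s,a_J)$ or because all terms are $0$. The substitutions of Step 3 do not change $X(s,a_J)$, so the same holds for $Pf$. Thus $\psi_1$ and $g$ have the same sum over $X(s,a_J)$. By Lemma \ref{curve} and the Cauchy--Schwarz inequality,
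\[cN^r\|\psi\|^2\le\sum_{(s,a_J)\ \mathrm{split}}\Bigl(\sum_{y\in X(s,a_J)}g(y;s)\Bigr)^2\le mN^r\|g\|^2.\]
Therefore $\|f\|\le2r\|\psi\|=O(q^{-1/2})\|f\|$, and $f=0$ for $q$ large.
\end{proof}

\section{Back to symbols}

\begin{prop}\label{main}
Let $U=\Spec R$ be a reduced affine $\bar k$-scheme of finite type and pure dimension $n\ge1$, and $S\subset U$ a finite set of closed points. Let $(Y,D)$ be as in \eqref{ex}, and let $Y-D\to U$ be a morphism which is birational onto a component. Assume that some finite-dimensional subspace $V_0\subset R$ generates the sheaf $\sO_Y(D_\infty)$, where $D_\infty$ is effective with support $D$.

Then, for any $\omega\in H^n(Y-D,n)$, there is a $\Q_l$-linear combination of symbols, with entries invertible on a dense open neighbourhood of $S$, whose class is $\omega$ at the generic point of $Y$ and $0$ at the other generic points of $U$.
\end{prop}

\begin{proof}
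\emph{Step 1: a compactification of $U$ containing $D$.} Choose $e\in R$, vanishing on the other components of $U$, such that $U_e=\Spec R[1/e]$ is nonempty and $Y-D\to U$ is an isomorphism over $U_e$. We may assume that $Y$ has a very ample divisor $M$ supported outside $U_e$. Let $E\subset Y$ be the closure of the zero locus of $e$ in $Y-D$, so that $U_e=Y-(D\cup E)$.

After a sequence of blow-ups of strata of $D$, the strict transform of $E$ meets all strata properly \cite[Th. 2.1.2]{bloch}. These blow-ups preserve our hypotheses, including the existence of $M$. So we may assume that $E$ contains no stratum.

For $\nu\gg0$ we have $e^\nu H^0(Y,M)\subset eR$. Let $V_1\subset R$ be a finite-dimensional subspace which contains $1$ and generates $R$. Put $W=e^\nu H^0(Y,M)\cdot V_0^{\nu'}\subset eR$. This linear system embeds $Y$ into a projective space. For $\nu'\gg0$, every point of $Y-E$ has the following property: there is $w\in W$ such that, near this point, the functions in $W/w$ are regular, and those in $V_1/w$ are regular and vanish on $D$.

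Let $X$ be the closure of $U$ in the projective space whose coordinates are a basis of $W$ and a basis of $V_1$. The open subset of $X$ where the $W$-coordinates do not all vanish meets only one component, and projects to $Y$. By the above property, this projection is an isomorphism over $Y-E$. The closure of $D-E$ in $X$ lies in the linear subspace where the $V_1$-coordinates vanish; so it is the image of $D$ under the embedding given by $W$.

In summary, $X$ contains $U$ and $Y-E$ as open subsets, and $D$ as a closed subset disjoint from $U$.

\emph{Step 2: special sections.} Let $X^\circ$ be the union of $Y-E$ and the smooth locus of $U$. Then $\dim(D_I-X^\circ)<n-|I|$ for all $I$, where now $D_\emptyset=X$. Let $L=\sO(\nu)$ with $\nu\gg0$, and choose general sections $a_i\in H^0(X,\mathcal I_{D_i}\otimes L)$. They do not vanish on $S$.

On $X^\circ$, the divisor of $a_i$ is $D_i+D_i'$, where $D_i'$ is a general member of a very ample system. So $\sum(D_i+D_i')$ has strict normal crossings on $X^\circ$. The points of $X(a_J)-X^\circ$ which lie on $D_i$ exactly for $i\in I$ form a set of dimension
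\[<n-|I|-|J-I|\le n-|J|.\]
Hence no component of $X(a_J)$ is disjoint from $X^\circ$, and $a_J$ is admissible for $|J|\le n$. Moreover, $a_i$ is a local equation of $D_i$ at the $0$-dimensional strata. We are thus in the situation of Section \ref{s3}.

\emph{Step 3: the symbols.} With the notation of Lemma \ref{res} b), put
\[z=\sum_{i_1<\dots<i_n}\ \sum_{y\in D_{i_1}\cap\dots\cap D_{i_n}}r(y;i_1,\dots,i_n)\,(y;a_{i_1},\dots,a_{i_n})\in C_n\otimes\Q_l.\]
By \eqref{cyc}, $dz=0$. By Theorem \ref{key}, for $q$ large we can write
\[z=\sum_s c_sG(s)+z',\]
where $z'$ is a combination of elements $R(y;s)$. Choose a section $s_0$ which vanishes at no point of $S$ and on no component of $X$, and put
\[\sigma=\sum_sc_s\{s_1/s_0,\dots,s_n/s_0\}.\]

Let $v\in\Val(F)$, where $F$ is the function field of any component of $X$. We compute the values $v(s_i)$ by trivialising $L$ at the centre of $v$. Define a linear form $\lambda_v$ on $C_n$ by $\lambda_v(y;s)=\det(v(s_1),\dots,v(s_n))$ if $v$ is centred at $y$, and $\lambda_v(y;s)=0$ otherwise. Clearly $\lambda_vG(s)=\det(v(s_1),\dots,v(s_n))$.

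Next, $\lambda_vR(y;s)=0$. Indeed, suppose that $v$ is centred at $y$. Each $s_i$ belongs to the ideal of $\sO_{X,y}$ generated by the others, so the minimum of the $v(s_i)$ is attained twice. Hence $\lambda_vR(y;s)=\det(v(s_i)-v(s_0))_{1\le i\le n}=0$.

Finally, $dz=0$ and \eqref{dG} show that $\sum_sc_s\sum_i(-1)^{i-1}(s_{\hat\imath})=0$, as a formal sum of alternating tuples. So the terms involving $v(s_0)$ cancel in $\partial_v\sigma$, and
\[\partial_v\sigma=\sum_sc_s\det(v(s_1),\dots,v(s_n))=\lambda_v(z).\]
By Lemma \ref{res} b), this equals $\partial_v\omega$ if $F=\bar k(Y)$; it is $0$ for the other components. We conclude by Lemma \ref{res} a).
\end{proof}

\section{Proof of Theorem \ref{tA}}

We shall use two facts about smooth varieties. First, the cokernel of \eqref{mot} is torsion-free \cite[Prop. 6.3]{K}; this follows from the norm residue isomorphism theorem and is independent of \cite[Prop. 4.8]{K}. Second, $K_n^M(B)\to H^n(B,\Z(n))$ is onto for any local ring $B$ of a smooth $k$-variety \cite[Prop. 10 (11) and Th. 13]{kerz}.

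\begin{lemma}\label{transfer}
Let $A$ be a local ring of a $k$-scheme of finite type. Let $A'=A[T_1,\dots,T_r]/(P_1,\dots,P_r)$, where $P_i\in A[T_1,\dots,T_i]$ is monic in $T_i$. For any $\sigma'\in K_n^M(A')\otimes\Q_l$, there is $\sigma\in K_n^M(A)\otimes\Q_l$ such that, for all $\eta\in\Spec A$,
\[\sigma(\eta)=\sum_{\eta'\mapsto\eta}\ell(\eta')\,N_{\eta'/\eta}\,\sigma'(\eta').\]
Here $\ell(\eta')$ is the length of the fibre at $\eta'$.
\end{lemma}

\begin{proof}
Write $A$ as a quotient of a local ring of an affine space, and lift the $P_i$ to monic polynomials $\tilde P_i$. Add variables $z_1,\dots,z_r$ mapping to $0\in A$, and let $B\to A$ be the resulting local surjection. The ring $B'=B[T_1,\dots,T_r]/(\tilde P_i-z_i)$ is finite and free over $B$, and $B'\otimes_BA=A'$. Eliminating the $z_i$ shows that $B'$ is essentially smooth over $k$. As $B'$ is semi-local, units of $A'$ lift to $B'$, and so does $\sigma'$. Take the transfer of this lift in motivic cohomology. By the second fact above it is a combination of symbols of $B$, and we let $\sigma$ be its image over $A$. The formula is the rule for composing finite correspondences.
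\end{proof}

\begin{lemma}\label{tf}
The stalks of the cokernel of \eqref{sheaf} are torsion-free, for any $X$ and $n$.
\end{lemma}

\begin{proof}
For $X$ smooth, this follows from the two facts above. In general, write a local ring $A$ of $X$ as $B/I$, where $B$ is the henselisation along an ideal of a local ring of an affine space. The lemma holds for $B$ by passage to the colimit. By Gabber's theorem \cite{gabber}, $B$ and $A$ have the same cohomology with coefficients in $\mu_l^{\otimes n}$. So the relative groups $H^i(B,I;\Z_l(n))$ are uniquely divisible.

Let $\omega\in H^n(A,\Z_l(n))$ be such that $l\omega$ is a combination of symbols. This combination lifts to a combination $\sigma$ over $B$. As $H^{n+1}(B,I;\Z_l(n))$ is torsion-free, $\omega$ lifts to a class $\tilde\omega$ over $B$. Then $l\tilde\omega-\sigma=l\varepsilon$, where $\varepsilon$ comes from $H^n(B,I;\Z_l(n))$. By the case of $B$, the class $\tilde\omega-\varepsilon$ is a combination of symbols. So is its image $\omega$.
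\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
The case $n=0$ is clear. By Lemma \ref{tf}, it suffices to treat $\Q_l$-coefficients. Let $X\subset\A^N$ be affine of dimension $\le n$, and let $\omega\in H^n(X,n)$. It is enough to express $\omega$ by symbols near a closed point $x$. Put $A=\sO_{X,x}$, and let $\eta$ be the generic point of an $n$-dimensional component through $x$. By Lemma \ref{gen}, it suffices to find $\sigma\in K_n^M(A)\otimes\Q_l$ whose class is a nonzero multiple of $\omega$ at $\eta$, and is $0$ at the other $n$-dimensional generic points.

Choose a component of $X_{\bar k}$ above $\eta$. By \cite[Th. 4.1]{dJ}, its closure in $\P^N$ has a smooth projective alteration $Y$ in which the inverse image $D$ of the hyperplane at infinity has strict normal crossings. Choose generators $t_1,\dots,t_r$ of the extension of function fields which are roots of monic polynomials $P_i$ with coefficients in $\sO(X_{\bar k})$. Let $U$ be the reduced union of the $n$-dimensional components of
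\[\Spec\sO(X_{\bar k})[T_1,\dots,T_r]/(P_1(T_1),\dots,P_r(T_r)),\]
and let $S\subset U$ be the inverse image of $x$. The $t_i$ are regular on the normal variety $Y-D$, so they define a morphism $Y-D\to U$ which is birational onto a component. Apply Proposition \ref{main} to the pull-back of $\omega$, with $V_0$ spanned by $1$ and the coordinates of $\A^N$.

Everything descends to a finite extension $k'/k$. The resulting symbols lift to the semi-local ring $A'=(A\otimes_kk')[T_1,\dots,T_r]/(P_i(T_i))$, which is of the form required in Lemma \ref{transfer}. That lemma provides $\sigma$.
\end{proof}

\section{The higher differentials}

\begin{prop}\label{K1}
Let $Y/k$ be smooth, projective and connected. The cokernel of $\rho_2$ at the generic point of $Y$ is isomorphic to $H^3(Y,\Q(2))\otimes\Q_l$. In particular, $H^3(Y,\Q(2))=0$ if $\dim Y\le2$.
\end{prop}

\begin{proof}
The map between the Gersten complexes of $\sK_2$ and $\sH_2$ is bijective in degrees $1$ and $2$. We have $H^0(Y,\sH_2)=H^2(Y,2)=0$. Since $H^i(-,2)=0$ for $i<2$, the group $H^1(Y,\sH_2)$ embeds into $H^3(Y,2)=0$. Hence the cokernel in degree $0$ is $H^1(Y,\sK_2)=H^3(Y,\Q(2))\otimes\Q_l$. The last claim follows from Theorem \ref{tA}.
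\end{proof}

Let $(Y,D)$ be as in \eqref{ex}. Localisation in motivic cohomology gives a spectral sequence
\[E_1^{-j,i}=\bigoplus_{|J|=j}H^{i-2j}(D_J,\Q(n-j))\Rightarrow H^{i-j}(Y-D,\Q(n)).\]
The cycle class map for divisors is injective with $\Q_l$-coefficients, so \eqref{ex} identifies $H^n(Y-D,n)$ with $E_2^{-n,2n}\otimes\Q_l$. Therefore \eqref{mot}$\otimes\Q$ is onto for $Y-D$ if and only if the differentials
\begin{equation}\label{dr}
d_r:E_r^{-n,2n}\to E_r^{r-n,2n-r+1}\qquad(2\le r\le n)
\end{equation}
vanish. The target of $d_r$ is a subquotient of $\bigoplus_{|J|=n-r}H^{r+1}(D_J,\Q(r))$. This criterion and Proposition \ref{K1} are the finite field analogues of results of de Jeu and Lewis \cite[\S4]{dJL}.

\begin{proof}[Proof of Theorem \ref{tB}]
As the cokernel of \eqref{mot} is torsion-free, we may work rationally. Only the range $2\le n\le\dim X$ needs an argument. If $X$ is a surface, it has a compactification with strict normal crossings, and $d_2=0$ by Proposition \ref{K1}.

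Let $X$ be a threefold. The map \eqref{mot} commutes with proper push-forward \cite[\S4]{GL}. So we may extend $k$, and replace $X$ by any smooth alteration. By hypothesis, $X$ is rationally dominated by a variety $Y_0$ which is either a product of three smooth projective curves, or $\P^1\times\Sigma$ for a smooth projective surface $\Sigma$. Principalisation and embedded resolution hold on smooth threefolds \cite[Th. 1.2 and 1.3]{cut}. We may therefore assume that $X=Y-D$, where $Y$ is obtained from $Y_0$ by blowing up points and smooth curves.

Recall that $K_2$ of a global function field is torsion \cite{BT}, as are the positive $K$-groups of a finite field. So the blow-up formula gives
\[H^{r+1}(Y,\Q(r))=H^{r+1}(Y_0,\Q(r))\qquad(r=2,3).\]
If $Y_0$ is a product of three curves, these groups vanish, because $Y_0$ satisfies Parshin's conjecture \cite{soule,K03}. Since $H^3(D_i,\Q(2))=0$ by Proposition \ref{K1}, all the differentials \eqref{dr} are then $0$.

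Let $Y_0=\P^1\times\Sigma$. Then $H^3(Y,\Q(2))=H^3(\Sigma,\Q(2))\oplus H^1(\Sigma,\Q(1))=0$, which settles the case $n=2$. For $n=3$, we have $d_2=0$ as before. The coniveau spectral sequence and \cite{BT} give $H^4(\Sigma,\Q(3))=0$. Hence push-forward is an isomorphism
\[H^4(Y,\Q(3))\xrightarrow{\sim}H^2(\Sigma,\Q(2)).\]
If some $D_i$ dominates $\Sigma$, then $H^2(D_i,\Q(2))$ surjects onto this group; so $E_2^{0,4}=0$ and $d_3=0$. Otherwise $X$ contains $\P^1\times\Sigma'$ for a dense open subset $\Sigma'\subset\Sigma$, and
\[H^3(X,3)\subset H^3(\P^1\times\Sigma',3)=H^3(\Sigma',3)\oplus H^1(\Sigma',2)=0.\qedhere\]
\end{proof}

\begin{rk}\label{gap}
Proposition 4.8 of \cite{K} asserts that the analogue
\[0\to\sF_n(Y-D)\to\bigoplus_{|J|=n}\sF_0(D_J)\to\bigoplus_{|J|=n-1}H^1(D_J,\sF_1)\]
of \eqref{ex} is exact for any reduced homotopic module $\sF_*$ over a perfect field. The argument given there proves injectivity. But exactness in the middle also requires the vanishing of differentials like \eqref{dr}, with values in subquotients of the groups $H^1(D_J,\sF_r)$, $r\ge 2$.

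This can fail. Over $\mathbf C$, let $\sF_*$ be the reduced module associated to $\sK_*^M\otimes\Q$; thus $\sF_0=\Q$ and $\sF_1=(\G_m/\mathbf C^*)\otimes\Q$. There are surfaces $Y$ with a class $\xi=\sum(D_i,f_i)\in H^1(Y,\sK_2^M)\otimes\Q$ which does not come from $\operatorname{Pic}(Y)\otimes\mathbf C^*\otimes\Q$ \cite{MS}. After blowing up, we may assume that $D$ has strict normal crossings and that the zeros and poles of the $f_i$ are double points of $D$. The divisors of the $f_i$ then define an element of the kernel of the last map, for $n=2$. If it came from $\sF_2(Y-D)$, some element of $K_2(\mathbf C(Y))\otimes\Q$ would have tame symbol $\sum(D_i,f_i)$ up to constant functions. This contradicts the choice of $\xi$.
\end{rk}

\section{From epimorphism to isomorphism}

That surjectivity on auxiliary varieties can force injectivity is a principle found in Jannsen \cite[\S9]{jannsen2} and in Suslin--Voevodsky \cite{SV}. Here the auxiliary variety is the deformation to the normal cone. Its role as a smooth model of a twisted suspension is studied in \cite{ADO}.

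\begin{proof}[Proof of Theorem \ref{tC}]
For a function field $K$ and $M=\sK$ or $\sH$, we have Milnor's exact sequence \cite[Prop. 2.2]{rost}
\begin{equation}\label{milnor}
0\to M_{n+1}(K)\to M_{n+1}(K(t))\to\bigoplus_{x\in(\A^1_K)_{(0)}}M_n(K(x))\to0.
\end{equation}

Assume (i). Both $\sK_{n+1}(k)$ and $\sH_{n+1}(k)$ are $0$. So \eqref{milnor} shows inductively that $\rho_{n+1}$ is bijective on purely transcendental extensions of $k$. By the Gersten resolutions, it is bijective on smooth rational varieties. This proves (ii).

Assume (ii). It suffices to show that $\rho_n$ is bijective on any function field $F/k$, since a homotopy invariant sheaf with transfers which vanishes on function fields is $0$. As $k$ is perfect, $F$ is a simple extension of a purely transcendental extension $K$. By (ii), $\rho_{n+1}$ is onto on $K(t)$; hence $\rho_n$ is onto on $F$ by \eqref{milnor}.

Now let $\beta\in\sK_n(F)$ be such that $\rho_n\beta=0$. Choose a smooth affine model $X$ of $F$ and a closed immersion $X\subset T=\G_m^N$, with ideal $I$, such that the entries of the symbols in $\beta$ are among the coordinates. Then $\beta$ is the restriction of some $\alpha\in\sK_n(T)$. Let
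\[\mathcal D=\Spec\sO(T)[t,I/t].\]
This variety is smooth, affine and rational. The divisor $t=0$ is the normal bundle $p:\mathcal N\to X$, and its complement is $T\times\G_m$.

The element $\gamma=\{t\}\cdot\alpha\in\sK_{n+1}(T\times\G_m)$ has residue $p^*\beta$ along $\mathcal N$. Hence $\rho_{n+1}\gamma$ has residue $0$, and belongs to $\sH_{n+1}(\mathcal D)$. By (ii), it equals $\rho_{n+1}\gamma'$ for some $\gamma'\in\sK_{n+1}(\mathcal D)$. But $\rho_{n+1}$ is bijective on the torus $T\times\G_m$, where both sides are $\Lambda^{n+1}\Q_l^{N+1}$. Thus $\gamma=\gamma'$ is unramified along $\mathcal N$. So $p^*\beta=0$, and $\beta=0$.
\end{proof}

\begin{rk}
The bound on the dimension in Theorem \ref{tA} is tied to injectivity in the same way. Suppose that \eqref{sheaf} were an epimorphism for $n=2$ on all singular threefolds. Then $\rho_2$ would be bijective on all smooth surfaces.

Indeed, let $F$ be the function field of a surface, and let $\beta=\sum c_i\{f_i,g_i\}\in\sK_2(F)$ be killed by $\rho_2$. The element $\alpha=\sum c_i\{1-t+tf_i,g_i\}$ takes the values $0$ and $\beta$ at $t=0$ and $t=1$. Let $A$ be the local ring of the node obtained by gluing these two points of $\A^1_F$. By Mayer--Vietoris, $\rho_2\alpha$ comes from $H^2(A,2)$. It would therefore equal $\rho_2\alpha'$ for some $\alpha'\in K_2^M(A)\otimes\Q_l$. Since $\rho_1$ is injective, $\alpha-\alpha'$ is constant by \eqref{milnor}. Hence $\beta=\alpha'(1)-\alpha'(0)=0$.
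\end{rk}

\begin{thebibliography}{99}
\bibitem{AS} M. Asakura, S. Saito, \emph{Estimate of dimension of Noether-Lefschetz locus for Beilinson-Hodge cycles on open complete intersections}, arXiv:math/0304088.
\bibitem{ADO} A. Asok, A. Dubouloz, P. A. \O stv\ae r, \emph{Geometric models for algebraic suspensions}, arXiv:2112.08241.
\bibitem{BT} H. Bass, J. Tate, \emph{The Milnor ring of a global field}, Lect. Notes in Math. 342, Springer, 1973, 349--446.
\bibitem{bloch} S. Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994), 537--568.
\bibitem{cut} S. D. Cutkosky, \emph{Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. 131 (2009), 59--127.
\bibitem{deglise} F. D\'eglise, \emph{Modules homotopiques}, Doc. Math. 16 (2011), 411--455.
\bibitem{gabber} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994), 325--335.
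\bibitem{garland} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.
\bibitem{GL} T. Geisser, M. Levine, \emph{The Bloch-Kato conjecture and a theorem of Suslin-Voevodsky}, J. reine angew. Math. 530 (2001), 55--103.
\bibitem{hoobler} R. Hoobler, \emph{The Merkuriev-Suslin theorem for any semi-local ring}, J. Pure Appl. Algebra 207 (2006), 537--552.
\bibitem{jannsen} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. 280 (1988), 207--245.
\bibitem{jannsen2} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lect. Notes in Math. 1400, Springer, 1990.
\bibitem{dJL} R. de Jeu, J. D. Lewis, \emph{Beilinson's Hodge conjecture for smooth varieties}, arXiv:1104.4364.
\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.
\bibitem{jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Math. 42, Birkh\"auser, 1983.
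\bibitem{K98} B. Kahn, \emph{A sheaf-theoretic reformulation of the Tate conjecture}, arXiv:math/9801017.
\bibitem{K03} B. Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ec. Norm. Sup. 36 (2003), 977--1002.
\bibitem{K} B. Kahn, \emph{An $l$-adic norm residue epimorphism theorem}, Ann. K-Theory 10 (2025), 707--720; arXiv:2409.10248.
\bibitem{kerz} M. Kerz, \emph{Milnor $K$-theory of local rings with finite residue fields}, J. Algebraic Geom. 19 (2010), 173--191.
\bibitem{LW} S. Lang, A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.
\bibitem{MS} S. M\"uller-Stach, \emph{Constructing indecomposable motivic cohomology classes on algebraic surfaces}, J. Algebraic Geom. 6 (1997), 513--543.
\bibitem{rost} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.
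\bibitem{soule} C. Soul\'e, \emph{Groupes de Chow et $K$-th\'eorie de vari\'et\'es sur un corps fini}, Math. Ann. 268 (1984), 317--345.
\bibitem{sun} Y. Sun, \emph{The Tate conjecture in positive characteristic}, arXiv:2611.28178.
\bibitem{SV} A. Suslin, V. Voevodsky, \emph{Bloch-Kato conjecture and motivic cohomology with finite coefficients}, in: The arithmetic and geometry of algebraic cycles, Kluwer, 2000, 117--189.
\end{thebibliography}

\end{document}
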